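\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ov}{\mathcal O_v}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Square classes for algebraic functions of $j$]{Square classes modulo $\ell$ for algebraic functions of the modular invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

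\begin{abstract}
Let $\ell$ be a prime. For $\ell\geq5$, Dicks described the cusp forms on $\SL_2(\Z)$ of half-integral weight less than $\ell^2/2$ whose reductions modulo $\ell$ are supported on finitely many square classes. We remove the bound on the weight and replace modularity by algebraicity. For every $\ell$, we classify the $q$-series with such support which are algebraic over $\overline{\F}_\ell(j)$. They are the sums of unary theta series and the solutions of certain Artin--Schreier equations formed from these sums. This applies, also modulo prime powers, to meromorphic forms of rational weight on any subgroup of finite index. In level one we obtain an explicit basis in every weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime. A series $\sum a(n)q^{n/e}$ is \emph{supported on finitely many square classes} if there are square-free integers $t_1,\dots,t_s$ such that $a(n)=0$ unless $n=t_ix^2$ for some $i$ and some $x\in\Z$. Modular forms whose reductions have this property are the exceptional case in indivisibility theorems for coefficients of half-integral weight forms and for central $L$-values \cite{OS,Br,BO}. They also enter the work of Ahlgren, Beckwith and Raum \cite{ABR} on partition congruences. In characteristic zero such forms were classified by Vign\'eras.

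\begin{theorem}[\cite{Vi}]
A nonzero holomorphic modular form of half-integral weight on $\Gamma_1(4N)$ which is supported on finitely many square classes has weight $\frac12$ or $\frac32$, and is a linear combination of theta series in one variable.
\end{theorem}

Fix a number field inside $\C$ and a prime $v$ of it above $\ell$, with valuation ring $\Ov$. Modulo $v$, derivatives of theta series give further examples. For $\ell\geq5$, Ahlgren, Choi and Rouse \cite{ACR} showed that these are the only examples among cusp forms in the plus space of level $4$ and weight less than $\ell(\ell+\frac32)$. Choi and Lee \cite{CL} gave further sufficient conditions for a conclusion of this kind in level $4$.

Dicks treated level one. Write $S_{\lambda+\frac12}(1,\nu_\eta^r)$ for the cusp forms on $\SL_2(\Z)$ of weight $\lambda+\frac12$, with the multiplier of $\eta^r$ and with coefficients in $\Ov$. For $i\geq0$, let $\lambda_i$ be the least non-negative residue of $\lambda-\frac{\ell^i-1}2$ modulo $\ell-1$, and put
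\[
\eta_{\lambda,i}:=\sum_{x=1}^\infty\leg{12}{x}x^{\lambda_i}q^{\ell^ix^2/24}.
\]

\begin{theorem}[{\cite[Theorem 1.3]{D}}]\label{thm:dicks}
Let $\ell\geq5$, $(r,6)=1$ and $\lambda+\frac12<\frac{\ell^2}2$. If $f=\sum a(n)q^{n/24}\in S_{\lambda+\frac12}(1,\nu_\eta^r)$ is supported on finitely many square classes modulo $v$, then
\[
f\equiv a(1)\eta_{\lambda,0}+a(\ell)\eta^\ell\pmod v.
\]
\end{theorem}

Dicks also finds the congruence conditions on $r$ and $\lambda$ imposed by each term. (We have reduced the exponent $\lambda$ in his statement modulo $\ell-1$, as the example $\eta E_{\ell-1}$ requires.)

We show that no hypothesis on the weight, the group, the poles or the prime is needed for a classification. Let $k=\overline{\F}_\ell$, and let $j=q^{-1}+744+\cdots\in k((q))$. We assume only that $f$ satisfies a polynomial equation over $k(j)$. By a \emph{unary theta series} we mean a series
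\[
\sum_{x\in\Z}c(x)q^{tx^2},
\]
where $t$ is a positive integer and $c$ is periodic. Over $k$ this class is closed under $\Theta=q\frac d{dq}$.

\begin{theorem}\label{thm:main}
Let $\ell$ be any prime, and let $f=\sum a(n)q^n\in k((q))$ be algebraic over $k(j)$. The following are equivalent.
\begin{enumerate}
\item The series $f$ is supported on finitely many square classes.
\item For each $p$ in a set of primes of positive upper density, there is an integer $\beta\not\equiv0\pmod p$ such that $a(pn+\beta)=0$ for all $n$.
\item There are an integer $b\geq1$ and a finite sum $g$ of unary theta series, without constant term, such that
\[
f=a(0)+\sum_{i=0}^\infty g\bigl(q^{\ell^{bi}}\bigr).
\]
\end{enumerate}
Conversely, every series of the shape $(3)$ is algebraic over $k(j)$.
\end{theorem}

Call a series in $\Ov((q^{1/e}))$ \emph{modular} if some positive power of it is a meromorphic modular form of integral weight on a subgroup of finite index in $\SL_2(\Z)$. This includes forms on noncongruence subgroups, forms with poles in the upper half plane, and $v$-integral rational powers of $\eta$. The reduction of a modular series is algebraic over $k(j)$, so Theorem~\ref{thm:main} applies to it after $q$ is replaced by $q^e$. Modulo prime powers we have the following.

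\begin{theorem}\label{thm:powers}
Let $\ell$ be any prime and let $m\geq1$. Suppose that $\sum a(n)q^{n/e}\in\Ov((q^{1/e}))$ is modular and is supported on finitely many square classes modulo $v^m$. Then, for each $i\geq0$, the series $\sum_{\ell^i\|n}a(n)q^n$ is congruent modulo $v^m$ to a finite sum of unary theta series with coefficients in $\Ov$.
\end{theorem}

In the setting of Theorem~\ref{thm:dicks} we determine exactly which series occur in each weight.

\begin{theorem}\label{thm:levelone}
Let $\ell\geq5$ and $(r,6)=1$, and let $\lambda$ be any non-negative integer. Consider the reductions modulo $v$ of forms in $S_{\lambda+\frac12}(1,\nu_\eta^r)$ which are supported on finitely many square classes. This space has as a basis the series $\eta_{\lambda,i}$ for which
\begin{equation}\label{eq:I}
\ell^i\equiv r\pmod{24},\qquad \lambda_i\text{ is even},\qquad \ell^i\bigl((\ell+1)\lambda_i+1\bigr)\leq2\lambda+1.
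\end{equation}
\end{theorem}

\begin{remark}
If $2\lambda+1<\ell^2$, then \eqref{eq:I} allows only $i=0$, or $i=1$ with $\lambda_1=0$. This recovers Theorem~\ref{thm:dicks}.
\end{remark}

\begin{remark}
A finite sum $f$ of unary theta series has the shape (3), with $b=1$ and $g=f(q)-f(q^\ell)$. The infinite sums cannot be omitted. For example, take $\ell\geq5$, $b=4$ and $g=\sum_{x\geq1,\,\ell\nmid x}\leg{12}xq^{x^2}$. Then $a(x^2)\neq0$ exactly when $(x,6)=1$ and $\ord_\ell(x)$ is even, which is not a periodic condition.

Theorem~\ref{thm:main} is also a transcendence criterion. For odd $\ell$, the false theta series $\sum_{x\geq1}\leg{-4}xq^{x^2}$ is transcendental over $k(j)$, because $\leg{-4}{|x|}$ is not periodic on the integers prime to $\ell$.
\end{remark}

\begin{remark}
Condition (2) is the type of hypothesis studied in \cite{ABR}. We do not prove that infinitely many primes suffice in (2). Nor do we prove that (1) follows from a bound $O(\sqrt X)$ for the number of nonzero coefficients up to $X$; see \cite{BGS,D} for this question in the case of modular forms.
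\end{remark}

Section 2 recalls facts about the Tate curve, Igusa curves and Wronskians. Section 3 shows, by counting zeros of a Wronskian on the Igusa tower, that a series has periodic coefficients if all of its Galois conjugates are supported on one square class. Section 4 passes from the support of a series to the support of its conjugates. Theorem~\ref{thm:main} is proved in Section 5, and Theorems~\ref{thm:powers} and~\ref{thm:levelone} in Section 6.

\section{Background}

Put $K=k(j)$. Let $\mathcal H$ be the algebraically closed field of Hahn series $\sum_{s\in\Q}a(s)q^s$ over $k$, whose supports are well ordered. An \emph{exponent} of a series is an element of its support. Let $\Omega$ be the separable closure of $K$ in $\mathcal H$, and let $G=\Gal(\Omega/K)$. Conjugates are always taken over $K$. Since $1/j$ is a uniformizer of $k((q))$, an element of $k((q^{1/D}))$ which is algebraic over $K$ lies in $\Omega$ when $\ell\nmid D$.

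The elliptic curve
\[
E:\quad y^2+xy=x^3-\frac{36x+1}{j-1728}
\]
over $K$ has invariant $j$. Over $k((q))$ it is the Tate curve $\mathbb G_m/q^\Z$.

\begin{lemma}\label{lem:twist}
\leavevmode
\begin{enumerate}
\item Let $f\in\Omega\cap k((q))$, and let $\zeta^m=1$ with $\ell\nmid m$. Then $f(\zeta q)\in\Omega$. Each exponent of a conjugate of $f(\zeta q)$ is $(a/m)^2$ times an exponent of a conjugate of $f$, for some $a\in\Z$.
\item Let $p\geq5$ be a prime other than $\ell$, let $\zeta$ have order $p$, and put $j_b=j(\zeta^bq)$ and $J=k(j_b:b\in\F_p)$. For each square $u\in\F_p^\times$ there is $\sigma\in G$ with $\sigma j_b=j_{ub}$ for all $b$. If $L/K$ is Galois of degree prime to $p$, then $L\cap J=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $j(\zeta q)$ is the invariant of the quotient of $E$ by the subgroup of order $m^2$ generated by $\mu_m$ and $(\zeta q)^{1/m}$. Its conjugates are invariants of quotients by subgroups of the same order. They therefore have the form $j(\zeta'q^{a/d})$, where $\zeta'$ is a root of unity and $ad=m^2$. The substitution $q\mapsto\zeta'q^{a/d}$ extends to an automorphism of $\mathcal H$ which multiplies exponents by $a/d=(a/m)^2$. Applying it to the minimal polynomial of $f$ gives (1).

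By Igusa's theorem \cite{Ig1}, $\Gal(K(E[p^2])/K)=\SL_2(\Z/p^2\Z)$. In the basis $\zeta^{1/p}$, $q^{1/p^2}$, the matrix $\operatorname{diag}(w,w^{-1})$ carries the subgroup defining $j_b$ to the one defining $j_{w^2b}$. The Galois group is generated by elements of $p$-power order, so it has no nontrivial quotient of order prime to $p$. This gives (2).
\end{proof}

Put $\kappa=1$ if $\ell$ is odd and $\kappa=2$ if $\ell=2$. Throughout, $Q\geq3$ is a power of $\ell$ and $R=\kappa Q$. For integers $x,y$ prime to $\ell$ we have
\begin{equation}\label{eq:sqrt}
x^2\equiv y^2\pmod R\iff x\equiv\pm y\pmod Q.
\end{equation}
Let $\Sigma_0$ consist of the places $j=0,1728,\infty$ and the supersingular places of $K$. We write $\gen(F)$ for the genus of a function field $F$.

\begin{proposition}\label{prop:igusa}
There is a surjective character $\rho:G\to\Z_\ell^\times/\{\pm1\}$ such that the field $K_Q$ cut out by $\rho$ modulo $Q$ has the following properties.
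\begin{enumerate}
\item It lies in $k((q))$, it is unramified over $K$ outside $\Sigma_0$, and
\[
2\gen(K_Q)-2\leq\tfrac Q{12}[K_Q:K].
\]
\item It contains a nonzero element $\xi\in q\,k((q^R))$ such that $\sigma\xi\equiv\xi^{\rho(\sigma)^2}$ modulo $(K_Q^\times)^R$ for all $\sigma\in G$. Moreover $R\mid\ord_P\xi$ at every place $P$ not above $\Sigma_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
These are standard facts from \cite{Ig2} and \cite[Chapters 8 and 12]{KM}. Away from $\Sigma_0$, the group scheme $E[R]$ is an extension of an \'etale group $M$, locally isomorphic to $\Z/R\Z$, by $\mu_R\otimes M^{-1}$. The action of $G$ on the groups $M$ defines $\rho$, which is surjective by Igusa's theorem. Over a fine modular curve of degree $d$ over the $j$-line, the Igusa cover of degree $\varphi(Q)$ satisfies
\[
2\gen-2+\#\{\text{cusps}\}=Q\varphi(Q)d/12
\]
by \cite[\S12.9]{KM}. Its function field is separable over $K_Q$, so the Hurwitz formula gives the bound in (1).

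The extension $E[R]$ defines a class in the flat cohomology group $H^1(\mu_R\otimes M^{-2})$ of the complement of $\Sigma_0$. By \eqref{eq:sqrt}, $M^2$ is trivial over $K_Q$. Kummer theory then represents the class by an element $\xi$ with the stated divisor and Galois action. On the Tate curve $M$ is trivial and the class is that of $q$. Hence $K_Q\subset k((q))$, and we may normalize so that $\xi\in q\,k((q^R))$.
\end{proof}

Voloch \cite{Vo} used the Igusa tower and this Kummer class to prove that $q$ is transcendental over $K$. We use $\xi$ to select coefficients in residue classes. Put
\[
\omega:=\frac{d\xi}\xi=\frac{dq}q=\frac{dj}{\Theta j}.
\]
Since $\omega\neq0$, every field $F$ with $K_Q\subset F\subset\Omega$ is the direct sum of the spaces $\xi^\beta F^R$, for $\beta$ modulo $R$. Let $\Pi_\beta$ be the corresponding projections. On $\Omega\cap k((q^{1/D}))$, where $\ell\nmid D$, the map $\Pi_\beta$ keeps the terms whose exponents are congruent to $\beta$ modulo $R$. By Proposition~\ref{prop:igusa},
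\begin{equation}\label{eq:equiv}
\sigma\Pi_\beta=\Pi_{\beta\rho(\sigma)^2}\,\sigma\qquad(\sigma\in G).
\end{equation}

The Cartier operator $\mathcal C$ on the differentials of a function field is given, in any local parameter $t$, by $\mathcal C(\sum c_nt^n\,dt/t)=\sum c_{\ell n}^{1/\ell}t^n\,dt/t$. Thus
\begin{equation}\label{eq:cartier}
\ord_P(\mathcal C\alpha)+1\geq(\ord_P\alpha+1)/\ell.
\end{equation}

Finally, we recall the theory of Wronskians of St\"ohr and Voloch.

\begin{proposition}[{\cite[\S1]{SV}}]\label{prop:SV}
Let $F/k$ be a function field, and let $W\subset F$ be a $k$-subspace of dimension $N+1$. For a place $P$, let $\mu_0(P)<\dots<\mu_N(P)$ be the orders at $P$ of the nonzero elements of $W$. There are integers $0=\epsilon_0<\dots<\epsilon_N$ with the following properties.
\begin{enumerate}
\item $\mu_i(P)-\mu_0(P)\geq\epsilon_i$ for all $P$, and $\mu_i(P)=\epsilon_i$ for almost all $P$.
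\item $\sum_P\sum_i(\mu_i(P)-\epsilon_i)\leq(2\gen(F)-2)\sum_i\epsilon_i$.
\item If, for some $P$, the matrix $\bigl(\binom{\mu_a(P)}\nu\bigr)_{0\leq a\leq i,\,0\leq\nu\leq s}$ has rank $i+1$ modulo $\ell$, then $\epsilon_i\leq s$.
\end{enumerate}
\end{proposition}

Here $\epsilon_i$ is the least $s$ for which the Hasse derivatives of orders $0,\dots,s$ of a basis of $W$ form a matrix of rank $i+1$. This does not depend on the separating variable, and (3) follows by taking leading terms at $P$.

\section{Preliminary Results}

We first relate modular forms to algebraic series. A bar denotes reduction modulo $v$.

\begin{lemma}\label{lem:alg}
Let $f\in\Ov((q^{1/e}))$.
\begin{enumerate}
\item If $f$ is algebraic over $\C(j)$, then $\bar f$ is algebraic over $K$.
\item If $f$ is modular and $m\geq1$, then $f$ is congruent modulo $v^m$ to a series in $\Ov((q^{1/e}))$ which is algebraic over $\C(j)$.
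\end{enumerate}
\end{lemma}

\begin{proof}
A relation $P(f,j)=0$ is a system of linear equations in the coefficients of $P$. We may therefore take these coefficients in $\Ov$, with one of them a unit. Reducing gives (1).

For (2), let $f^M$ have weight $w$. The Eisenstein series
\[
\mathcal E=1+\frac{2\ell^a}{\ell^a-2}\sum_{n\geq1}\Bigl(\sum_{d\mid n,\ d\equiv1\,(\ell^a)}1-\sum_{d\mid n,\ d\equiv-1\,(\ell^a)}1\Bigr)q^n
\]
has weight one on $\Gamma_1(\ell^a)$. For large $a$, the series $\mathcal E^{-w/M}$ is $\ell$-integral and congruent to $1$ modulo $\ell^m$. The $M$-th power of $f\mathcal E^{-w/M}$ is a modular function, so it is algebraic over $\C(j)$.
\end{proof}

For the rest of this section, $D$ is a positive integer prime to $\ell$, with $4\mid D$ if $\ell$ is odd. Put $N=\kappa D/2$, which is a divisor of $D$. Let $\Omega_D$ be the $k$-space of those $g\in\Omega$ all of whose conjugates are supported on $\{x^2/D:x\in\Z\}$.

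\begin{lemma}\label{lem:theta}
For all $a$ and $Q$, the series $\sum_{x\equiv a\,(NQ)}q^{x^2/D}$ lies in $\Omega_D$.
\end{lemma}

\begin{proof}
The integer $M=NQ$ is even, and $2M=DR$. In characteristic zero, put $\theta_a=\sum_{x\equiv a\,(M)}q^{x^2/2M}$. By Poisson summation, the span of these forms over a suitable cyclotomic field is preserved by $\SL_2(\Z)$ in weight $\frac12$. Let $A=E_{\ell-1}$ if $\ell\geq5$ and $A=E_4$ otherwise. Then $\bar A=1$; let $w$ be the weight of $A$. The translates of the modular function $\theta_a^{2w}/A$ under $\SL_2(\Z)$ are finitely many functions $g_i=\vartheta_i^{2w}/A$, where each $\vartheta_i$ is a linear combination of the $\theta_{a'}$.

Put $c_i=1$ if $g_i$ is $v$-integral. Otherwise choose $c_i\in v$ so that $c_ig_i$ is integral with nonzero reduction. The coefficients of $\prod_i(c_iX-c_ig_i)$ are quotients of integral forms of level one by a power of $A$ of the same weight. This polynomial therefore reduces to a nonzero element of $K[X]$, whose roots are the series $\bar\vartheta_i^{\,2w}$ with $\vartheta_i$ integral. So every root of the minimal polynomial of $\bar\theta_a$ is a constant multiple of some $\bar\vartheta_i$, and is supported on $\{x^2/DR\}$. Now take $R$-th powers.
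\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:dim}
Let $\mathcal V\subset\Omega_D$ be a $k$-subspace of finite dimension. If $Q$ is sufficiently large, then $\dim\Pi_\beta\mathcal V\leq N$ for all $\beta$ prime to $\ell$.
\end{proposition}

\begin{proof}
Let $L$ be the extension of $K$ generated by the conjugates of the elements of $\mathcal V$. Let $\Sigma\supset\Sigma_0$ be a finite set containing the places of $K$ which ramify in $L$, lie under a pole of an element of $\mathcal V$, or lie under a zero or pole of $\Theta j$. The field $F=LK_Q$ is Galois over $K$ and lies in $k((q^{1/D}))$. Put $n=[F:K]$, and let $Z$ be the set of places of $F$ above $\Sigma$. Implied constants below do not depend on $Q$ or $\beta$.

The different of $F/K_Q$ divides that of $L/K$, and $|Z|\leq n|\Sigma|$. So Proposition~\ref{prop:igusa} gives
\begin{equation}\label{eq:chi}
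\chi:=2\gen(F)-2+|Z|\leq n\bigl(\tfrac Q{12}+O(1)\bigr).
\end{equation}

Suppose that $\Pi_\beta\mathcal V$ contains a subspace $Y$ of dimension $N+1$. Apply Proposition~\ref{prop:SV} to $W=\{h\in F:\xi^\beta h^R\in Y\}$. The orders at $P$ of the nonzero elements of $Y$ are
\[
o_i(P)=\beta\ord_P\xi+R\mu_i(P).
\]
We estimate their sum over the places above $\infty$ in two ways.

\emph{The upper bound.} Put $d_P=\ord_P\omega+1$. Since $\omega=d\xi/\xi$, we have $d_P\geq0$ for all $P$. Since $\omega=dj/\Theta j$, we have $d_P=1$ for $P\notin Z$. Hence $\sum_{P\in Z}d_P=\chi$. If $g\in\mathcal V$ and $\Pi_\beta g=\xi^\beta h^R$, then $h\omega=\mathcal C^a(\xi^{-\beta}g\omega)$, where $R=\ell^a$. By \eqref{eq:cartier},
\begin{equation}\label{eq:pole}
\ord_P(\Pi_\beta g)\geq\ord_Pg-(R-1)d_P.
\end{equation}

For $P\notin Z$, the integer $o_0(P)$ is divisible by $R$, and it exceeds $-R$ by \eqref{eq:pole}. Thus $o_0(P)\geq0$ and $o_i(P)\geq R\epsilon_i$. The divisor of $\xi$ has degree zero, so Proposition~\ref{prop:SV}(2) gives
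\[
\sum_{P\in Z}\sum_io_i(P)\leq R\chi\sum_i\epsilon_i.
\]
By \eqref{eq:pole}, the places of $Z$ not above $\infty$ contribute at least $-(N+1)R\chi-O(n)$ to the left side. With \eqref{eq:chi} we obtain
\begin{equation}\label{eq:upper}
\frac1n\sum_{P\mid\infty}\sum_io_i(P)\leq R\bigl(\tfrac Q{12}+O(1)\bigr)\sum_i(\epsilon_i+1).
\end{equation}

\emph{The lower bound.} Let $e\mid D$ be the ramification index of $F/K$ at $\infty$. Each $\sigma\in\Gal(F/K)$ defines a place $P$ above $\infty$ by $\ord_Py=e\ord_q(\sigma y)$, and each such place arises $e$ times. Since $Y\neq0$, we have $D\beta\equiv b_0^2\pmod R$ for some $b_0$. Let $b\in(0,Q/2)$ satisfy $b\equiv\pm\rho(\sigma)b_0\pmod Q$. List $b+Q\Z$ by increasing absolute value:
\[
x_0,x_1,x_2,x_3,\ldots=b,\ b-Q,\ b+Q,\ b-2Q,\ \ldots.
\]
By \eqref{eq:sqrt} and \eqref{eq:equiv}, the space $\sigma Y$ is supported on the exponents $x_s^2/D$. Thus $o_i(P)=ex_{s_i}^2/D$ for certain $s_0<\dots<s_N$.

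We claim that $s_i\geq\epsilon_i$. Put $y_s=(ex_s^2/D-\beta\ord_P\xi)/R$, so that $y_{s_i}=\mu_i(P)$. We have
\[
y_s-y_{s'}=\frac eD\cdot\frac{x_s+x_{s'}}\kappa\cdot\frac{x_s-x_{s'}}Q,
\]
and the first two factors are units at $\ell$. In particular every $y_s$ is $\ell$-integral. The numbers $(x_s-b)/Q$ with $0\leq s\leq s_i$ form a set of consecutive integers. It follows that
\[
\det\left(\binom{y_s}\nu\right)_{0\leq s,\nu\leq s_i}=\prod_{0\leq s'<s\leq s_i}\frac{y_s-y_{s'}}{s-s'}
\]
is a unit at $\ell$. The rows $s_0,\dots,s_i$ are therefore independent modulo $\ell$, and Proposition~\ref{prop:SV}(3) proves the claim.

We have $|x_s|=(s+\gamma)Q/2$, where $\gamma=2b/Q$ for even $s$ and $\gamma=1-2b/Q$ for odd $s$. Since $\rho$ is surjective, $b$ is uniformly distributed on the integers prime to $\ell$ in $(0,Q/2)$ as $\sigma$ varies. The means of $\gamma$ and $\gamma^2$ are thus $\frac12+O(1/Q)$ and $\frac13+O(1/Q)$. Averaging over $\sigma$ and using $D=2N/\kappa$, we find that
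\begin{equation}\label{eq:lower}
\frac1n\sum_{P\mid\infty}\sum_io_i(P)\geq\frac{RQ}{24N}\sum_i(3\epsilon_i^2+3\epsilon_i+1)-O\Bigl(Q\sum_i(\epsilon_i+1)\Bigr).
\end{equation}

\emph{Comparison.} By \eqref{eq:upper} and \eqref{eq:lower} there is $\delta\geq0$, with $\delta=O(1/Q)$, such that
\[
\sum_{i=0}^N\phi(\epsilon_i)\leq0,\qquad\text{where}\quad\phi(s)=\frac{3s^2+3s+1}N-(2+\delta)(s+1).
\]
The function $\phi$ is convex, and $\phi(N)>\phi(0)$ when $\delta\leq1$. In that case $\phi(s)\leq\phi(N)$ for $0\leq s\leq N$, and $\phi(s)\geq\phi(N)$ for $s\geq N$. The $\epsilon_i$ are $N+1$ distinct non-negative integers, so
\[
\sum_{i=0}^N\phi(\epsilon_i)\geq\sum_{s=0}^N\phi(s)=\frac{N+1}N-\frac\delta2(N+1)(N+2).
\]
This is positive for large $Q$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:periodic}
Let $g=\sum_{x\geq0}c(x)q^{x^2/D}\in\Omega_D$, and put $c(-x)=c(x)$. For some $Q$, the function $c$ has period $DQ$ on the integers prime to $\ell$.
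\end{corollary}

\begin{proof}
Let $\mathcal V$ be spanned by $g$ and the series $\vartheta_a=\sum_{x\equiv a\,(\kappa\ell N)}q^{x^2/D}$. By Lemma~\ref{lem:theta}, $\mathcal V\subset\Omega_D$. Take $Q$ as in Proposition~\ref{prop:dim}. Let $b$ be prime to $\ell$, and let $\beta\equiv b^2/D\pmod R$. For $a\equiv b\pmod{\kappa\ell}$ we have
\[
\Pi_\beta\vartheta_a=\sum_{x\equiv b\,(Q),\ x\equiv a\,(N)}q^{x^2/D},\qquad \Pi_\beta g=\sum_{x\equiv b\,(Q)}c(x)q^{x^2/D}.
\]
Distinct $x\equiv b\pmod Q$ give distinct exponents. So there are $N$ independent series of the first kind, and they span $\Pi_\beta\mathcal V$. Hence $c$ has period $NQ$ on $b+Q\Z$.
\end{proof}

\section{Preliminary Reduction}

Corollary~\ref{cor:periodic} requires information about all conjugates of a series, whereas Theorem~\ref{thm:main} assumes something about only one. In this section we fix $f\in\Omega\cap k((q))$. Let $L$ be the field generated over $K$ by its conjugates, and put $n=[L:K]$.

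Let $p>\max(n,\ell,3)$ be prime. The characters $\psi:\Q/\Z_{(p)}\to k^\times$ act on $L$ by $q^s\mapsto\psi(s)q^s$. They form a group isomorphic to $\Z_p$, which is $n$-divisible, so they act trivially. Thus all exponents of elements of $L$ are $p$-integral. Fix $\zeta\in k$ of order $p$. On the field of Hahn series with $p$-integral exponents, let $\tau$ be the automorphism $q^s\mapsto\zeta^sq^s$. Then
\[
g_{[\beta]}:=\frac1p\sum_{b\in\F_p}\zeta^{-\beta b}\tau^bg
\]
is the part of $g$ with exponents congruent to $\beta$ modulo $p$.

Let $\widetilde L$ be the compositum of the fields $\tau^bL$. Each $\tau^bL$ is Galois of degree $n$ over $k(j_b)$. So $\widetilde L/J$ is Galois, and its group $H$ has order prime to $p$. The automorphism $\tau$ normalizes $H$. By Lemma~\ref{lem:twist}(2), $H$ surjects onto $\Gal(L/K)$.

Radu \cite{Ra} showed that partition congruences propagate along square classes of the residue. The next result is a version of this for algebraic series.

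\begin{proposition}\label{prop:conj}
Let $p$ be sufficiently large in terms of $f$, and suppose that $f_{[\beta]}=0$ for some $\beta\in\F_p^\times$. Then each conjugate $g$ of $f$ has the following properties.
\begin{enumerate}
\item It has no exponent $s$ with $\leg sp=\leg\beta p$.
\item For every $h\in H$, the series $h\tau g-\tau hg$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u\in\F_p^\times$ be a square, and take $\sigma$ as in Lemma~\ref{lem:twist}(2). Then $\sigma$ preserves $\widetilde L$, and $\sigma\tau\sigma^{-1}\in\tau^uH$ on this field. The elements $\tau$ and $\sigma\tau\sigma^{-1}$ generate Sylow $p$-subgroups of $H\rtimes\langle\tau\rangle$, and these are conjugate under $H$. After multiplying $\sigma$ by an element of $H$, we therefore have $\sigma\tau\sigma^{-1}=\tau^u$. Every $K$-automorphism of $\widetilde L$ with this property satisfies
\begin{equation}\label{eq:normal}
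\sigma(y_{[s]})=(\sigma y)_{[s/u]}.
\end{equation}
As $u$ ranges over the squares, these automorphisms form a group. Those acting trivially on $L$ have index at most $n$ in it. So there is a subgroup $U\subset\F_p^\times$ of index $d\leq2n$ such that
\begin{equation}\label{eq:U}
y\in L,\quad y_{[s]}=0\quad\Longrightarrow\quad y_{[us]}=0\ \text{ for all }u\in U.
\end{equation}

Let $g$ be a conjugate of $f$ with $g_{[\beta]}=0$, and let $h\in H$. The series $g_b=\tau^{-b}h\tau^bg$ are conjugates of $f$. Put
\[
\widehat g(c)=\frac1p\sum_b\zeta^{cb}g_b\in L.
\]
For all $\beta',s\in\F_p$ we have
\begin{equation}\label{eq:fourier}
\bigl(h(g_{[\beta']})\bigr)_{[s]}=\widehat g(s-\beta')_{[s]}.
\end{equation}
By \eqref{eq:U}, the left side vanishes for $\beta'\in\beta U$. Applying \eqref{eq:U} to $\widehat g(c)$, we find that $\widehat g(c)_{[s]}=0$ for all $s\in U(c+\beta U)$.

If $cs\neq0$, the curve $sX^d=c+\beta Y^d$ has $p+O(d^2\sqrt p)$ points over $\F_p$. For large $p$, one of them has $XY\neq0$. Thus $U(c+\beta U)\supset\F_p^\times$ for $c\neq0$. By Fourier inversion, every exponent of $g_b-g_0$ is divisible by $p$. There are only finitely many differences of conjugates of $f$, so for large $p$ this forces $g_b-g_0$ to be constant. Taking $b=1$ gives (2) for $g$.

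Now \eqref{eq:fourier} with $\beta'=s=\beta$ gives $(hg)_{[\beta]}=\widehat g(0)_{[\beta]}=0$. Since $H$ is transitive on the conjugates of $f$, all of them have vanishing $\beta$-part. So (2) holds for all of them, and \eqref{eq:normal} gives (1).
\end{proof}

\begin{proposition}\label{prop:tame}
Suppose that $f$ is supported on finitely many square classes. Then there is $D$ prime to $\ell$ such that all conjugates of $f$ lie in $k[[q^{1/D}]]$. If $f$ is supported on $\{tx^2:x\in\Z\}$, then its conjugates are supported on $\{ty^2:y\in\Q\}$.
\end{proposition}

\begin{proof}
Let $t_1,t_2,\dots$ represent the square classes of $f$. Suppose that a conjugate has an exponent $s<0$. Choose a large prime $p$ for which $|s|$ and all $|t_i|$ are quadratic residues and $-1$ is not. Since $f$ has only finitely many negative exponents, $f_{[\beta]}=0$ for some nonresidue $\beta$. As $s$ is a nonresidue, this contradicts Proposition~\ref{prop:conj}(1). So all exponents are non-negative.

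If $f$ has only the class $t$, the same proposition gives $\leg sp=\leg tp$ for each nonzero exponent $s$ of a conjugate and all large $p$. Hence $s/t$ is a square.

It remains to show that the Galois extension $\widehat L=k((q))L$ of $k((q))$ is tame. Choose a large prime $p$ modulo which all $t_i$ are residues, so that Proposition~\ref{prop:conj} applies. Let $h$ be an automorphism of $k((q))\widetilde L$ over $k((q))$; it restricts to an element of $H$. Both $h$ and $\tau$ preserve $\ord_q$ and act trivially on the residue field. For a conjugate $g$ of $f$, the series $h\tau g$ and $\tau hg$ therefore have the same constant term. By Proposition~\ref{prop:conj}(2) they are equal. Thus $h\tau=\tau h$ on $\widehat L$. It follows that $\tau$ preserves $\widehat L$ and commutes with $\Gal(\widehat L/k((q)))$.

Let $e=[\widehat L:k((q))]$, and let $\pi$ be a uniformizer of $\widehat L$. Replacing $\pi$ by $\pi_{[1/e]}$, we may assume that its exponents are congruent to $1/e$ modulo $p$. The same is then true of $h\pi$. If $h$ is a nontrivial element of the wild inertia group, then $\ord_q(h\pi-\pi)=(i+1)/e$, where $i\geq1$ does not depend on $\pi$ or $p$. This gives $p\mid i$, which fails for large $p$. So $\ell\nmid e$ and $\widehat L=k((q^{1/e}))$.
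\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with the coefficients whose index is prime to $\ell$.

\begin{proposition}\label{prop:units}
Suppose that $f=\sum a(n)q^n\in\Omega\cap k((q))$ is supported on finitely many square classes. Then $\sum_{\ell\nmid n}a(n)q^n$ is a finite sum of unary theta series.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:tame}, the square classes of $f$ are represented by distinct positive square-free integers $t_i$. Take $D$ as in that proposition, and make it even if $\ell$ is odd. Fix a class $t$ among the $t_i$ with $\ell\nmid t$, and put $c(x)=a(tx^2)$ for $x\in\Z$. We show that $c$ is periodic on the integers prime to $\ell$.

Call $m>1$ \emph{admissible} if it is square-free and prime to $2\ell D\prod t_i$, and if each $t_i\neq t$ has $\leg{t_i}p\neq\leg tp$ for some prime $p\mid m$. There are admissible integers prime to any given nonzero integer. For admissible $m$, the part of $f$ on which $\leg np=\leg tp$ for all $p\mid m$ is
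\[
g_m=\sum_{x\geq1,\ (x,m)=1}c(x)q^{tx^2}.
\]
This is a linear combination of the series $f(\zeta q)$ with $\zeta^m=1$. By Lemma~\ref{lem:twist}(1), $g_m\in\Omega$, and the exponents of its conjugates lie in $(Dm^2)^{-1}\Z$. By Proposition~\ref{prop:tame} they also have the form $ty^2$ with $y\in\Q$. Since $t$ is square-free, the denominator of $y$ divides $Dm$. Hence $g_m\in\Omega_{D'}$ with $D'=t(Dm)^2$. As $tx^2=(tDmx)^2/D'$, Corollary~\ref{cor:periodic} gives a power $Q_m$ of $\ell$ such that
\begin{equation}\label{eq:period}
c\text{ has period }DmQ_m\text{ on the integers prime to }\ell m.
\end{equation}

Fix one admissible $m_1$, and let $x\equiv y\pmod{DQ_{m_1}}$ be prime to $\ell$. Choose an admissible $m$ prime to $xym_1$; we may take $Q_m\geq Q_{m_1}$. By \eqref{eq:period}, changing $x$ and $y$ by multiples of $DmQ_m$ does not affect $c(x)$ or $c(y)$. In this way we arrange that $x\equiv y\equiv1\pmod{m_1}$. Then \eqref{eq:period} for $m_1$ gives $c(x)=c(y)$. So $c$ has period $DQ_{m_1}$ on the integers prime to $\ell$.

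Choose one class from each pair $\pm b$ of units modulo $\kappa\ell$, and let $B\subset\Z$ be their union. Then
\[
\sum_{x\geq1,\ \ell\nmid x}c(x)q^{tx^2}=\sum_{x\in B}c(x)q^{tx^2}
\]
is a unary theta series. Summing over $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) holds with classes $t_i$, then (2) holds for the odd primes modulo which all $t_i$ are residues. Conversely, assume (2). By Proposition~\ref{prop:conj}, for each large $p$ in the given set, all exponents of $f$ prime to $p$ have the same Legendre symbol. If $f$ has $s+1$ exponents which are independent in $\Q^\times/\Q^{\times2}$, then such primes have upper density at most $2^{-s}$. So $s$ is bounded, and (1) follows.

Next assume (1). By Proposition~\ref{prop:tame}, $f\in k[[q]]$. A power of the coefficientwise Frobenius fixes the minimal polynomial of $f$, and so a further power fixes $f$. Thus the coefficients of $f$ lie in a finite field $\F$.

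We now argue as in the geometric proof of Christol's theorem (see \cite{Bri}). In the function field $K(f,\Theta j)$ we have
\[
\mathcal C^i(f\omega)=\Bigl(\sum_na(\ell^in)^{1/\ell^i}q^n\Bigr)\omega.
\]
The coefficientwise Frobenius preserves $K$, so each series $\sum_na(\ell^in)q^n$ is algebraic over $K$. By Proposition~\ref{prop:units},
\[
f_i:=\sum_{\ell\nmid n}a(\ell^in)q^n
\]
is a finite sum of unary theta series. By \eqref{eq:cartier}, the poles of $\mathcal C^i(f\omega)$ are bounded by those of $f\omega$. These differentials therefore lie in a space of finite dimension. Their coefficients lie in $\F$, so there are finitely many of them, and the sequence is eventually periodic. Hence there are $i_0$ and $b\geq1$ with $f_{i+b}=f_i$ for $i\geq i_0$. With $f_i=0$ for $i<0$, we find that
\[
g:=f(q)-f\bigl(q^{\ell^b}\bigr)=\sum_{0\leq i<i_0+b}(f_i-f_{i-b})\bigl(q^{\ell^i}\bigr)
\]
is a finite sum of unary theta series without constant term. Iterating gives (3).

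Finally, let $f$ be any series of the shape (3). It clearly satisfies (1), and its coefficients lie in a finite field $\F$. Choose $d\geq1$ so that $\ell^{bd}$ is a power of $|\F|$. Then
\[
f-f^{\ell^{bd}}=\sum_{0\leq i<d}g\bigl(q^{\ell^{bi}}\bigr).
\]
The right side is the reduction of a modular form of weight $\frac12$. By Lemma~\ref{lem:alg} it is algebraic over $K$, and hence so is $f$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:powers} and~\ref{thm:levelone}}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Replacing $q$ by $q^e$ and using Lemma~\ref{lem:alg}(2), we may assume that the series lies in $\Ov((q))$ and is algebraic over $\C(j)$. Its part with $\ell^i\|n$ is a linear combination of twists by complex roots of unity, so it is also algebraic over $\C(j)$. It is therefore enough to prove the following statement.

\emph{Let $f\in\Ov((q))$ be algebraic over $\C(j)$. Suppose that, modulo $v^m$, it is supported on finitely many square classes and on exponents $n$ with $\ell^i\|n$. Then $f$ is congruent modulo $v^m$ to a finite sum of unary theta series over $\Ov$.}

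We use induction on $m$, the case $m=0$ being trivial. By Lemma~\ref{lem:alg}(1), Theorem~\ref{thm:main} applies to $\bar f$. Restrict the expression in (3) to the exponents with $\ell^i\|n$. Only finitely many summands contribute, and the restriction is a periodic condition on $x$. So $\bar f$ is a finite sum of unary theta series supported on these exponents. After applying a linear projection from $k$ onto $\Ov/v$, we may assume that the periodic functions take values in $\Ov/v$.

Lift these functions to $\Ov$, lifting zero to zero, and let $\theta$ be the resulting form of weight $\frac12$. By Lemma~\ref{lem:alg}(2) there is $\theta^*\equiv\theta\pmod{v^m}$ which is algebraic over $\C(j)$. If $\varpi$ generates the maximal ideal of $\Ov$, then $(f-\theta^*)/\varpi$ satisfies the hypothesis with $m-1$ in place of $m$. The statement follows.
\end{proof}

For Theorem~\ref{thm:levelone} we follow the descent of Dicks, with Corollary~\ref{cor:periodic} in place of his use of Sturm's bound. Let $\ell\geq5$ and $f=\sum a(n)q^{n/24}\in S_{\lambda+\frac12}(1,\nu_\eta^r)$. The series $\eta_{\lambda,i}$ have integer coefficients, so we may enlarge the number field and assume that it is Galois over $\Q$. The following facts hold in all weights.
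\begin{enumerate}
\item[(a)] $\Theta f$ is congruent to a form in $S_{\lambda+\ell+1+\frac12}(1,\nu_\eta^r)$ \cite[Lemma 3.1]{D}.
\item[(b)] If $\bar f\neq0$ and $\Theta\bar f=0$, then $f(q)\equiv f'(q^\ell)$ for some $f'\in S_{\lambda'+\frac12}(1,\nu_\eta^{r\ell})$ with $\lambda'\geq0$ and $\ell(2\lambda'+1)\leq2\lambda+1$ \cite[Lemma 3.2]{D}.
\item[(c)] If $\bar f$ is supported on finitely many square classes, then $a(n)\equiv0$ unless $n$ is a square or $\ell$ times a square \cite[Proposition 4.1]{D}.
\item[(d)] If in addition $r\equiv1\pmod{24}$ and $\lambda$ is even, then $a(x^2)\equiv\leg{12}xx^\lambda a(1)$ whenever $x$ is a product of primes $p\geq5$ with $p\not\equiv0,1\pmod\ell$. This is deduced from \cite[Theorem 3.1]{BO} in the proof of \cite[Theorem 5.1]{D}, before the bound on $\lambda$ is used.
\end{enumerate}
We also use the filtration $w(h)$ of a form $h$ of level one and integral weight, which is the least weight of a form congruent to $h$. We have $w(\Delta^c)=12c$, and $w(\Theta h)\leq w(h)+\ell+1$ with equality if $\ell\nmid w(h)$. Forms with the same nonzero reduction have weights congruent modulo $\ell-1$. See \cite[Proposition 2.3]{D}.

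\begin{proof}[Proof of Theorem~\ref{thm:levelone}]
The series $\eta_{\lambda,i}$ have distinct leading exponents, so their reductions are independent. Suppose that $i$ satisfies \eqref{eq:I}. Then
\[
\eta_{\lambda,i}\equiv\bigl((24\Theta)^{\lambda_i/2}\eta\bigr)^{\ell^i}\pmod v.
\]
By (a), this is the reduction of a cusp form with multiplier $\nu_\eta^r$ and weight $\frac12\ell^i((\ell+1)\lambda_i+1)$. That weight is at most $\lambda+\frac12$, and differs from it by a multiple of $\ell-1$. Multiplying by a power of $E_{\ell-1}$ shows that $\eta_{\lambda,i}$ occurs in weight $\lambda+\frac12$.

We prove by induction on $\lambda$ that these series span. Let $\bar f$ be supported on finitely many square classes. Suppose first that $\Theta\bar f\neq0$. By (a) and (c),
\[
g:=\Theta^{\ell-1}\bar f=\sum_{x\geq1,\ \ell\nmid x}\overline{a(x^2)}q^{x^2/24}
\]
is the nonzero reduction of a form of level one. The exponents $n/24$ of $f$ satisfy $n\equiv r\pmod{24}$, so $r\equiv1\pmod{24}$. Then $f/\eta$ is a nonzero form of weight $\lambda$ on $\SL_2(\Z)$, so $\lambda$ is even.

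Since $\bar E_{\ell-1}=1$, we have $g^{24(\ell-1)}\in K$. The conjugates of $g$ are thus multiples of $g$, and $g\in\Omega_{24}$. By Corollary~\ref{cor:periodic}, $\overline{a(x^2)}$ has period $24Q$ on the integers prime to $\ell$, for some $Q$. Every unit modulo $24Q$ is represented by a product of at most two primes as in (d). So (d) holds for all $x$ prime to $6\ell$. Therefore
\[
\Theta f\equiv a(1)\Theta\eta_{\lambda,0}\pmod v,\qquad a(1)\not\equiv0\pmod v.
\]

Choose $c>0$ with $\ell c+1\equiv0\pmod{24}$. The form $\eta^{\ell c+1}$ is a power of $\Delta$, and has filtration $\frac{\ell c+1}2$. Since $\lambda_0\leq\ell-3$, none of the numbers $\frac{\ell c+1}2+s(\ell+1)$ with $0\leq s\leq\lambda_0/2$ is divisible by $\ell$. Also, $\Theta(\eta^{\ell c}f)$ is congruent to a unit times $\Theta^{\lambda_0/2+1}(\eta^{\ell c+1})$. Hence
\[
\tfrac{\ell c+1}2+\bigl(\tfrac{\lambda_0}2+1\bigr)(\ell+1)=w\bigl(\Theta(\eta^{\ell c}f)\bigr)\leq\tfrac{\ell c+1}2+\lambda+\ell+1.
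\]
So $i=0$ satisfies \eqref{eq:I}. Subtracting a form congruent to $a(1)\eta_{\lambda,0}$, we reduce to the case $\Theta\bar f=0$.

In that case, if $\bar f\neq0$, take $f'$ as in (b). Then $\lambda'<\lambda$. The series $\bar f$ is the $\ell$-th power of a Frobenius twist of $\bar f'$, so it also occurs in weight $\ell(\lambda'+\frac12)$. Comparing weights gives $\lambda\equiv\lambda'+\frac{\ell-1}2\pmod{\ell-1}$. It follows that $\lambda'_i=\lambda_{i+1}$, and so $\eta_{\lambda',i}(q^\ell)=\eta_{\lambda,i+1}$. If $i$ satisfies \eqref{eq:I} for $(\lambda',r\ell)$, then $i+1$ satisfies it for $(\lambda,r)$. Applying the induction hypothesis to $f'$ completes the proof.
\end{proof}

\end{document}
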